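\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\del}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\tp}{\langle t+r\rangle}
\newcommand{\tm}{\langle t-r\rangle}

\begin{document}

\title{\bf\Large A Short Proof of Global Existence and Scattering for the\\ Klein-Gordon-Zakharov System in Two Space Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dong and Ma proved that small localized data for the Klein-Gordon-Zakharov system in $\RR^{1+2}$, not necessarily of compact support, give global solutions which decay at the linear rates and whose Klein-Gordon part scatters. We give a short, self-contained proof, with weaker hypotheses and a stronger scattering statement. It is a bootstrap on two quantities, carried out on flat time slices. The main tool is a Sobolev inequality which gives the sharp Klein-Gordon decay from norms taken at a single time, and which is proved by integrating twice along a ray. No hyperboloids, exterior weighted energies or dispersive estimates are used.
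\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Model problem and main results}

The Klein-Gordon-Zakharov system couples an electric field $E:\RR^{1+2}\to\RR^2$ to an ion density $n:\RR^{1+2}\to\RR$ through
\begin{equation}\label{eq:KGZ}
-\Box E+E=-nE,\qquad -\Box n=\Delta|E|^2,
\end{equation}
where $\Box=-\del_t^2+\Delta$. As in Dong and Ma \cite{DM}, the data have the form
\begin{equation}\label{eq:ID}
(E,\del_tE)(0)=(E_0,E_1),\qquad (n,\del_tn)(0)=(\Delta w_0,\Delta w_1).
\end{equation}
We write $r=|x|$ and $\la y\ra=(1+|y|^2)^{1/2}$. An integer $K\geq12$ and a number $0<\delta\leq1/8$ are fixed throughout, and all constants may depend on them.

\begin{theorem}\label{thm:main}
There are $\eps_0,C>0$ with the following property. If $0<\eps\leq\eps_0$ and
\begin{equation}\label{eq:small}
\|\la x\ra^KE_0\|_{H^{K+1}}+\|\la x\ra^KE_1\|_{H^K}
+\|\la x\ra^Kw_0\|_{H^{K+2}}+\|\la x\ra^Kw_1\|_{H^{K+1}}\leq\eps,
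\end{equation}
then \eqref{eq:KGZ}--\eqref{eq:ID} has a unique global solution with $(E,\del_tE,n,\del_tn)$ continuous on $[0,\infty)$ with values in $H^{K+1}\times H^K\times H^K\times H^{K-1}$. It satisfies
\begin{equation}\label{eq:decay}
|E(t,x)|\leq C\eps\tp^{-1},\qquad |n(t,x)|\leq C\eps\tp^{-1/2}\tm^{-1/2},
\end{equation}
and, for all $t\geq0$,
\begin{equation}\label{eq:uniform}
\|E\|_{H^K}+\|\del_tE\|_{H^{K-1}}+\|n\|_{H^{K-2}}+\|\del_tn\|_{H^{K-3}}\leq C\eps.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:scatter}
For the solution of Theorem \ref{thm:main} there is a solution $E^+$ of $-\Box E^++E^+=0$, with data in $H^K\times H^{K-1}$, such that
\[
\|(E-E^+)(t)\|_{H^K}+\|\del_t(E-E^+)(t)\|_{H^{K-1}}\leq C\eps^2\la t\ra^{-1/2+2\delta}.
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{DM}. The hypothesis there, for an integer $N\geq14$, includes the smallness of
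\[
\la x\ra^{N+3}\log(1+\la x\ra)\,(E_0,E_1)\ \text{ in } H^{N+2}\times H^{N+1},
\qquad
\la x\ra^{N+4}(w_0,w_1)\ \text{ in } H^{N+3}\times H^{N+2}.
\]
This implies \eqref{eq:small} with $K=N+1$. The conclusions there are global existence, the bounds $|E|\lesssim t^{-1}$ and $|n|\lesssim t^{-1/2}\tm^{-1/2}$, and scattering of $E$ in $H^{N-7}\times H^{N-8}$ at the rate $\la t\ra^{-1/4}$.
\end{remark}

\paragraph{Background and historical notes}

The system goes back to Zakharov \cite{Zakharov}. Small global solutions in $\RR^{1+3}$ were constructed by Ozawa, Tsutaya and Tsutsumi \cite{OTT}. In $\RR^{1+2}$, compactly supported data were treated on hyperboloids by Dong \cite{Dong-KGZ} and by Duan and Ma \cite{Duan-Ma}.

We know of three proofs for data without compact support. The original one \cite{DM} is a fixed point argument in a norm with more than a dozen parts. It uses several weighted energy estimates inside and outside the light cone, and it takes the decay of $E$ from a linear estimate of Georgiev \cite{Georgiev92}. Cheng \cite{Cheng} runs a bootstrap on flat slices which includes the sharp time decay of $n$, and relies on Georgiev's estimate and on an $L^1$--$L^\infty$ estimate for free waves. Dong, Guo and Li \cite{DGL} solve the problem outside a light cone, continue inside it on hyperboloids, and then return to flat slices. The last two papers allow data for $n$ which are not Laplacians, and \cite{DGL} also determines the scattering behavior of both fields for such data. We do not address those extensions.

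\paragraph{Major difficulties and technical contributions}

Both nonlinearities in \eqref{eq:KGZ} are, on a first count, no smaller than $t^{-1}$ in $L^2$, and the scaling vector field is unavailable. Following Katayama \cite{Katayama} and \cite{DM}, we write $n=\Delta w$ and solve
\begin{equation}\label{eq:Ew}
-\Box E+E=-nE,\qquad -\Box w=|E|^2,\qquad n=\Delta w,
\end{equation}
with $(w,\del_tw)(0)=(w_0,w_1)$. The proof then rests on three points.

First, the sharp decay of a Klein-Gordon field can be read off from one time slice (Proposition \ref{prop:KG}). The quantity
\[
\rho[v]=v^2+(\del_tv)^2-|\nabla v|^2
\]
is constant when $v$ is a plane wave, and for any free solution its gradient is a sum of strong null forms. We integrate this gradient along a ray. Although $\rho[v]$ has no sign, it dominates $v^2$ where $|v|$ is largest, and that is enough. The quantity $\rho$ and its null structure are due to Georgiev and Popivanov \cite{GP}, who used them to estimate nonlinear terms; see also Xu and Zhou \cite{XZ}. The argument resembles the proof of Sobolev inequalities for velocity averages \cite{FJS}. We have not seen Proposition \ref{prop:KG} elsewhere. It replaces Georgiev's estimate.

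Second, $\del^2w$ gains a factor $\tm^{-1}$ and $E$ gains a factor $\tm/\tp$. These gains are known \cite{LM,Hormander,Klainerman93}, and playing one against the other is the central idea of \cite{DM}. We derive both from one identity, in a form valid on the whole spacetime (Proposition \ref{prop:extra}). This makes the exterior energy estimates unnecessary.

Third, the gains cost one vector field, so they do not apply when all the vector fields fall on $E$. We put that term into the mass, an idea taken from \cite{DGL}. The resulting error is absorbed by Alinhac's ghost weight \cite{Alinhac}, in the Klein-Gordon version of \cite{Dong-null}. This requires only decay of $n$ in $t-r$ (Proposition \ref{prop:ghost}). The sharp decay of $n$ therefore plays no part in the bootstrap, and we derive it afterwards.

\subsection*{Outline}

Sections \ref{sec:pre} and \ref{sec:extra} contain the linear estimates. Theorem \ref{thm:main} is proved in Section \ref{sec:global} and Theorem \ref{thm:scatter} in Section \ref{sec:scatter}. Appendix \ref{sec:data} checks the size of the vector field norms at $t=0$. Beyond basic Sobolev inequalities, the only outside input is the standard local theory for semilinear wave equations.

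\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}

Greek indices run over $\{0,1,2\}$ and Latin indices over $\{1,2\}$. Indices are raised and lowered with the metric $\mathrm{diag}(-1,1,1)$, and an index repeated up and down is summed. Thus $x^0=t$, $x_0=-t$ and $\Box=\del_\mu\del^\mu$. We write $\del=(\del_t,\nabla)$ and
\[
M_{\alpha\beta}=x_\alpha\del_\beta-x_\beta\del_\alpha,\qquad
L_a=M_{a0}=x_a\del_t+t\del_a,\qquad \Omega=M_{12}.
\]
The letter $\Gamma$ stands for any of $\del_0,\del_1,\del_2,L_1,L_2,\Omega$, and $\Gamma^I$ for a product of $|I|$ of them. With $\|\cdot\|$ the $L^2(\RR^2)$ norm at a fixed time, we set
\[
|u|_j=\sum_{|I|\leq j}|\Gamma^Iu|,\qquad \|u\|_j=\big\||u|_j\big\|.
\]
For arrays such as $E$, $\del u$ or $\del^2u$ we also sum over the components.

Each $\Gamma$ commutes with $\Box$, and $[\Gamma,\del_\alpha]$ is a constant linear combination of translations. By induction and the Leibniz rule,
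\[
|\del^mu|_j\simeq\sum_{|I|\leq j}|\del^m\Gamma^Iu|\quad(m=1,2),
\qquad
|uv|_j\lesssim\sum_{i\leq j}|u|_i|v|_{j-i}.
\]
We use these facts without comment. In Sections \ref{sec:pre} and \ref{sec:extra}, all functions are real-valued, smooth on $[0,T]\times\RR^2$, and zero for large $r$. The constants depend neither on $T$ nor on the support.

\subsection{Energy estimates}

For $m=0,1$ let $\Ecal_m(t,u)=\int_{\RR^2}(|\del u|^2+m^2u^2)\,dx$, where $|\del u|$ is the Euclidean length. If $-\Box u+m^2u=F$, then
\begin{equation}\label{eq:energy}
\frac d{dt}\Ecal_m(t,u)=2\int_{\RR^2}F\del_tu\,dx,
\qquad
\Ecal_m(t,u)^{1/2}\leq\Ecal_m(0,u)^{1/2}+\int_0^t\|F\|\,d\tau.
\end{equation}
The inequality survives a perturbation of the mass which need not decay along the light cone.

\begin{proposition}\label{prop:ghost}
Suppose that $|p|\leq\frac12$ and $|\del_tp|\leq\frac12\tm^{-5/4}$. If $-\Box v+(1+p)v=H$, then
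\[
\Ecal_1(t,v)^{1/2}\lesssim\Ecal_1(0,v)^{1/2}+\int_0^t\|H\|\,d\tau.
\]
\end{proposition}

\begin{proof}
Let $q=\int_{-\infty}^{r-t}\la s\ra^{-5/4}ds$, a bounded Lipschitz function, and let $P=|\del v|^2+(1+p)v^2$. Multiplying the equation by $2e^q\del_tv$ gives
\begin{align*}
2e^qH\del_tv={}&\del_t(e^qP)-2\nabla\cdot(e^q\del_tv\nabla v)\\
&+e^q\tm^{-5/4}\big(|\del v|^2+2\del_tv\,\del_rv\big)
+e^q\big((1+p)\tm^{-5/4}-\del_tp\big)v^2.
\end{align*}
Both terms on the second line are nonnegative. Hence $Y=\int e^qP\,dx$, which is comparable to $\Ecal_1(t,v)$, satisfies $Y'\lesssim\|H\|Y^{1/2}$.
\end{proof}

\subsection{Estimates on gradients and null forms}

Let $Q_{\alpha\beta}(u,v)=\del_\alpha u\,\del_\beta v-\del_\beta u\,\del_\alpha v$. The following bounds are classical; see \cite{Georgiev90,Hormander}.

\begin{lemma}
We have
\begin{equation}\label{eq:null}
|\nabla u|\lesssim\frac{\la r\ra}{\tp}|u|_1,
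\qquad
|Q_{\alpha\beta}(u,v)|\lesssim\frac{|u|_1|v|_1}{\tp}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $t\del_a=L_a-x_a\del_t$ and $|\nabla u|\leq|u|_1$. The second follows from $|Q_{\alpha\beta}(u,v)|\lesssim|u|_1|v|_1$ and the identities, for $\gamma=0,1,2$,
\[
x_\gamma Q_{\alpha\beta}(u,v)=M_{\gamma\alpha}u\,\del_\beta v-M_{\gamma\beta}u\,\del_\alpha v+\del_\gamma u\,M_{\alpha\beta}v.\qedhere
\]
\end{proof}

\subsection{Global Sobolev inequalities}

An integral with respect to $dr$ will always be taken along a ray $\{(t,r\omega):r\geq0\}$, with the time $t$ and the unit vector $\omega$ fixed. The estimates are uniform in $t$ and $\omega$. Inequalities like \eqref{eq:weak} below go back to Georgiev \cite{Georgiev92}.

\begin{lemma}
At each time we have
\begin{gather}
\int_0^\infty|u|_j^2\,\la r\ra\,dr\lesssim\|u\|_{j+1}^2,\label{eq:ray}\\
\tp^{1/2}|u|\lesssim\|u\|_2.\label{eq:weak}
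\end{gather}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{eq:ray} for $j=0$. The Sobolev inequality on circles gives $\int_0^\infty u^2r\,dr\lesssim\|u\|^2+\|\Omega u\|^2$. Integrating the derivative of $u^2$ in the direction $\omega^\perp$ over a half-plane bounded by $\RR\omega$ gives $\int_0^\infty u^2dr\leq2\|u\|\|\nabla u\|$. This proves \eqref{eq:ray}. Then, by \eqref{eq:null},
\[
u(t,R\omega)^2\leq2\int_R^\infty|u||\nabla u|\,dr
\lesssim\frac1{\la t+R\ra}\int_0^\infty|u|_1^2\la r\ra\,dr
\lesssim\frac{\|u\|_2^2}{\la t+R\ra}.\qedhere
\]
\end{proof}

\subsection{Pointwise decay for Klein-Gordon components}

\begin{proposition}\label{prop:KG}
If $-\Box u+u=F$, then at each time
\[
\tp|u|\lesssim\|u\|_5+\big\|\tp|F|_3\big\|.
\]
\end{proposition}

\begin{proof}
Call the right-hand side $B$, and put
\[
W=1+t^2+r^2\simeq\tp^2,\qquad h^2=|u|_4^2+W|F|_2^2.
\]
Since $|\Gamma W^{1/2}|\lesssim W^{1/2}$, we may apply \eqref{eq:ray} to $u$ and to $W^{1/2}\Gamma^IF$, $|I|\leq2$, to get
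\begin{equation}\label{eq:h}
\int_0^\infty h^2\la r\ra\,dr\lesssim B^2.
\end{equation}
Let $v=\Gamma^Iu$ with $|I|\leq2$. Recall that $\rho[v]=v^2-\del^\mu v\,\del_\mu v$. As $v=\Box v+\Gamma^IF$,
\[
\tfrac12\del_a\rho[v]=v\,\del_av-\del_a\del^\mu v\,\del_\mu v
=Q_{\mu a}(\del^\mu v,v)+\Gamma^IF\,\del_av.
\]
By \eqref{eq:null} and $\tp|\Gamma^IF||v|_1\lesssim h^2$, this yields
\begin{equation}\label{eq:rho}
|\nabla\rho[v]|\lesssim\frac{|v|_2^2}{\tp}+\frac{\la r\ra\,h^2}{\tp^2}.
\end{equation}

\emph{Step 1: an integral bound.} From \eqref{eq:rho} and \eqref{eq:null} we have $r|\nabla\rho[v]|+|\nabla v|^2\lesssim\la t\ra^{-1}\la r\ra h^2$. Since $v^2\leq\rho[v]+|\nabla v|^2$, an integration by parts and \eqref{eq:h} give
\[
\int_0^\infty v^2\,dr\leq\int_0^\infty\big(-r\,\del_r\rho[v]+|\nabla v|^2\big)\,dr\lesssim\la t\ra^{-1}B^2.
\]
Also $\int_R^\infty v^2dr\lesssim\la R\ra^{-1}B^2$, directly from \eqref{eq:h}. Taking the better of the two bounds and summing over $I$, we find
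\begin{equation}\label{eq:tail}
\int_R^\infty|u|_2^2\,dr\lesssim\la t+R\ra^{-1}B^2\qquad(R\geq0).
\end{equation}

\emph{Step 2: a pointwise bound for $\rho$.} Take $v=u$ in \eqref{eq:rho} and integrate from $R$ to $\infty$. By \eqref{eq:tail} and \eqref{eq:h},
\[
|\rho[u](t,R\omega)|\lesssim\la t+R\ra^{-2}B^2.
\]
In other words, $W|\rho[u]|\lesssim B^2$ on the whole slice.

\emph{Step 3: the maximum point.} We may assume that $u(t,\cdot)\not\equiv0$. At a point where $Wu^2$ attains its maximum on the slice, $\nabla u=-xu/W$. As $r/W\leq1/2$, we have $|\nabla u|\leq|u|/2$ there, and so $\rho[u]\geq\frac34u^2$. By Step 2, $\max Wu^2\lesssim B^2$.
\end{proof}

\section{Extra decay for wave and Klein-Gordon components}\label{sec:extra}

\begin{proposition}\label{prop:extra}
For all $t\geq0$ and $x\in\RR^2$,
\begin{align}
\tm|\del^2u|&\lesssim|\del u|_1+\tp|\Box u|,\label{eq:extra-w}\\
\tp|\Box u|&\lesssim\tm|\del u|_1.\label{eq:extra-KG}
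\end{align}
\end{proposition}

\begin{proof}
Expanding the right-hand side, one checks that
\[
(r^2-t^2)\del_\alpha\del_\beta u-x_\alpha x_\beta\Box u
=x^\mu M_{\mu\alpha}\del_\beta u+x_\alpha M_{\mu\beta}\del^\mu u.
\]
The right-hand side is $O\big((t+r)|\del u|_1\big)$. Divide by $t+r$ and recall that $|\del^2u|\lesssim|\del u|_1$. Solving for the first term on the left gives \eqref{eq:extra-w}. Solving for the second, with $\alpha=\beta$ chosen so that $|x_\alpha|\geq(t+r)/3$, gives \eqref{eq:extra-KG}.
\end{proof}

\section{Global existence}\label{sec:global}

\subsection{Local solutions and bootstrap assumptions}

For an integer $s\geq2$, regard \eqref{eq:Ew} as an evolution equation for
\[
U=(E,\del_tE,w,\del_tw)\in\Hcal^s:=H^{s+1}\times H^s\times H^{s+2}\times H^{s+1}.
\]
The linear part generates a strongly continuous group on $\Hcal^s$. The nonlinearity $(0,-\Delta w\,E,0,|E|^2)$ is Lipschitz on bounded subsets of $\Hcal^s$, and its norm is $\lesssim\|U\|_{\Hcal^2}\|U\|_{\Hcal^s}$. Picard iteration therefore gives a unique local solution, which continues in $\Hcal^s$ as long as its $\Hcal^2$ norm stays bounded.

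Until the proof of Theorem \ref{thm:main} we assume that the data belong to $C_c^\infty$ and satisfy \eqref{eq:small}. The solution is then smooth, and by finite speed of propagation the results of Sections \ref{sec:pre} and \ref{sec:extra} apply to it. No constant will depend on the support.

Put $k=K-6$, so that $2k\geq K$, and define the pointwise quantities
\[
g_j=|E|_j+|\del E|_j+|\del w|_j+|\del^2w|_j.
\]
Note that $|n|_j\leq|\del^2w|_j\leq g_j$. By Appendix \ref{sec:data},
\begin{equation}\label{eq:initial}
\|g_K\|+\sup_x\la r\ra|E|_k\lesssim\eps\qquad\text{at }t=0.
\end{equation}
Let $\eta=C_1\eps$, with $C_1$ large and to be chosen. We assume that on an interval $[0,T]$
\begin{equation}\label{eq:boot}
\|g_K\|\leq\eta\la t\ra^\delta,\qquad \tp|E|_k\leq\eta.
\end{equation}
In the next subsection $\eta\leq1$ is smaller than a constant depending only on $K$ and $\delta$, and the implicit constants are independent of $C_1$, $\eps$ and $T$.

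\subsection{Improved estimates and global existence}

We first record two consequences of \eqref{eq:boot}. By \eqref{eq:weak},
\begin{equation}\label{eq:g-low}
g_{K-2}\lesssim\eta\la t\ra^\delta\tp^{-1/2}.
\end{equation}
When $|E|^2$ is differentiated at most $K+1\leq2k+1$ times, one of the two factors receives at most $k$ derivatives. Hence
\begin{equation}\label{eq:source}
|\Box w|_j+|\del\Box w|_j\lesssim\eta\tp^{-1}\big(|E|_j+|\del E|_j\big),\qquad j\leq K.
\end{equation}

\begin{lemma}\label{lem:product}
For $i,j\leq K-1$ we have
\begin{gather}
\tm|\del^2w|_i\lesssim g_{i+1},\label{eq:gain-w}\\
\tp|\del^2w|_i|E|_j\lesssim g_{i+1}g_{j+1}.\label{eq:product}
\end{gather}
If in addition $i+j\leq K$, then
\begin{equation}\label{eq:product-L2}
\big\|\tp|n|_i|E|_j\big\|\lesssim\eta^2\la t\ra^{-1/2+2\delta}.
\end{equation}
\end{lemma}

\begin{proof}
To get \eqref{eq:gain-w}, apply \eqref{eq:extra-w} to $\Gamma^Iw$, $|I|\leq i$, and use \eqref{eq:source}. Next, write $E=\Box E-nE$ and apply \eqref{eq:extra-KG} to $\Gamma^IE$, $|I|\leq j$. This gives
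\[
\tp|E|_j\lesssim\tm|\del E|_{j+1}+\tp|n|_k|E|_j+\tp|E|_k|n|_j.
\]
Since $|n|_k\lesssim\eta$ by \eqref{eq:g-low}, the middle term can be absorbed on the left. The last term is at most $\eta g_j$. Thus
\[
\tp|E|_j\lesssim\tm g_{j+1},
\]
which together with \eqref{eq:gain-w} proves \eqref{eq:product}. If $i+j\leq K$, then $\min(i,j)+1\leq K-2$. So one factor on the right of \eqref{eq:product} is bounded in $L^\infty$ by \eqref{eq:g-low}, and the other in $L^2$ by \eqref{eq:boot}.
\end{proof}

\begin{lemma}\label{lem:top}
We have $\|g_K\|\lesssim\eps+\eta^2\la t\ra^\delta$.
\end{lemma}

\begin{proof}
Let $|I|\leq K$. By \eqref{eq:source} and \eqref{eq:boot},
\[
\|\Box\Gamma^Iw\|+\|\Box\del\Gamma^Iw\|\lesssim\eta^2\la t\ra^{-1+\delta}.
\]
So \eqref{eq:energy} and \eqref{eq:initial} give the required bound for $\|\del w\|_K+\|\del^2w\|_K$.

For the Klein-Gordon field we write
\[
-\Box\Gamma^IE+(1+n)\Gamma^IE=H_I:=n\Gamma^IE-\Gamma^I(nE).
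\]
In each term of the Leibniz expansion of $H_I$, at least one vector field falls on $n$. Therefore
\[
|H_I|\lesssim|n|_K|E|+\sum_{\substack{i,j\leq K-1\\ i+j\leq K}}|n|_i|E|_j,
\]
and \eqref{eq:boot} and \eqref{eq:product-L2} yield
\[
\|H_I\|\lesssim\eta^2\la t\ra^{-1+\delta}+\eta^2\la t\ra^{-3/2+2\delta}\lesssim\eta^2\la t\ra^{-1+\delta}.
\]
By \eqref{eq:gain-w} and \eqref{eq:g-low},
\[
|n|_1\lesssim\eta\tm^{-1}\tp^{-1/2+\delta}\leq\eta\tm^{-5/4}.
\]
For small $\eta$, Proposition \ref{prop:ghost} thus applies with $p=n$ to each component of $\Gamma^IE$. It gives the required bound for $\|E\|_K+\|\del E\|_K$.
\end{proof}

\begin{lemma}\label{lem:low}
We have $\|E\|_{K-1}+\|\del E\|_{K-1}\lesssim\eps+\eta^2$ and $\tp|E|_k\lesssim\eps+\eta^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:product-L2},
\begin{equation}\label{eq:nE}
\big\|\tp|nE|_{K-1}\big\|\lesssim\eta^2\la t\ra^{-1/2+2\delta}.
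\end{equation}
In particular $\|nE\|_{K-1}\lesssim\eta^2\la t\ra^{-5/4}$ is integrable, and the first bound follows from \eqref{eq:energy}. Now apply Proposition \ref{prop:KG} to the components of $\Gamma^IE$, $|I|\leq k$. Since $k+5=K-1$,
\[
\tp|E|_k\lesssim\|E\|_{K-1}+\big\|\tp|nE|_{K-3}\big\|\lesssim\eps+\eta^2.\qedhere
\]
\end{proof}

Lemmas \ref{lem:top} and \ref{lem:low} show that \eqref{eq:boot} holds with $C(\eps+\eta^2)$ in place of $\eta$. Choose $C_1\geq4C$ so large that, by \eqref{eq:initial}, the bounds \eqref{eq:boot} are strict at $t=0$. Then take $\eps$ so small that $\eta=C_1\eps$ is as small as required above and $C\eta\leq1/4$. We obtain $C(\eps+\eta^2)\leq\eta/2$, so by continuity \eqref{eq:boot} holds as long as the solution exists.

Together with $\|w(t)\|\leq\|w_0\|+\int_0^t\|\del_tw\|\,d\tau$, the first bound in \eqref{eq:boot} controls $\|U\|_{\Hcal^K}$ on bounded time intervals. Hence the solution is global, and all the estimates above hold for every $t\geq0$. From now on $C_1$ is fixed, so that $\eta\simeq\eps$.

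\subsection{Sharp decay of the wave component}

The energy bound in the next lemma is obtained as in \cite{DM}. The pointwise bound is one more integration along a ray.

\begin{lemma}\label{lem:wave}
We have $\|\del^2w\|_{K-2}\lesssim\eps$ and $|n|\lesssim\eps\tp^{-1/2}\tm^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\phi=\del_\alpha\Gamma^Iw$ with $|I|\leq K-2$. By \eqref{eq:energy}, \eqref{eq:source} and \eqref{eq:product},
\[
\frac d{dt}\Ecal_0(t,\phi)
\lesssim\eps\int_{\RR^2}\frac{|E|_{K-1}|\del^2w|_{K-2}}{\tp}\,dx
\lesssim\eps\la t\ra^{-2}\|g_K\|^2
\lesssim\eps^3\la t\ra^{-2+2\delta}.
\]
This is integrable, and the first bound follows.

For $r\leq t/2$, \eqref{eq:gain-w} and \eqref{eq:g-low} give $|n|\lesssim\eps\la t\ra^{-3/2+\delta}$, which is more than we need. For the remaining region, apply \eqref{eq:extra-w} to $\del_aw$ and use \eqref{eq:source} with $j=0$:
\[
\tm|\nabla n|\lesssim|\del^2w|_1+|E|_1.
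\]
Consequently
\[
\big|\del_r\big(\tm n^2\big)\big|\leq n^2+2|n|\tm|\nabla n|\lesssim|\del^2w|_1^2+|E|_1^2.
\]
Integrating from $R$ to $\infty$ and using \eqref{eq:ray}, the first bound and Lemma \ref{lem:low}, we get
\[
\la t-R\ra\,n(t,R\omega)^2\lesssim\la R\ra^{-1}\big(\|\del^2w\|_2^2+\|E\|_2^2\big)\lesssim\eps^2\la R\ra^{-1}.
\]
This is the claim for $R\geq t/2$, where $\la R\ra\simeq\la t+R\ra$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For data in $C_c^\infty$, Lemmas \ref{lem:low} and \ref{lem:wave} give \eqref{eq:decay} and \eqref{eq:uniform}, and \eqref{eq:nE} gives
\begin{equation}\label{eq:nE-Sobolev}
\|nE\|_{H^{K-1}}\lesssim\eps^2\la t\ra^{-3/2+2\delta}.
\end{equation}
General data are limits, in the norm \eqref{eq:small}, of $C_c^\infty$ data of size at most $2\eps$. For small $\eps_0$ the corresponding solutions are global, and they are uniformly bounded in $\Hcal^K$ on each interval $[0,T]$. The nonlinearity is Lipschitz on bounded sets, so by Gronwall's inequality they form a Cauchy sequence in $C([0,T];\Hcal^K)$. The limit solves \eqref{eq:Ew} and inherits \eqref{eq:decay}, \eqref{eq:uniform} and \eqref{eq:nE-Sobolev}. Then $(E,\Delta w)$ solves \eqref{eq:KGZ}--\eqref{eq:ID}.

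Uniqueness follows from Gronwall's inequality as well, because $(E,n)\mapsto(nE,\Delta|E|^2)$ is Lipschitz on bounded sets from $H^{K+1}\times H^K$ to $H^K\times H^{K-1}$.
\end{proof}

\section{Scattering}\label{sec:scatter}

\begin{proof}[Proof of Theorem \ref{thm:scatter}]
The free Klein-Gordon group $S(t)$ is uniformly bounded on $H^K\times H^{K-1}$. By \eqref{eq:nE-Sobolev} we can define, in that space,
\[
(E^+,\del_tE^+)(t)=S(t)\Big((E_0,E_1)-\int_0^\infty S(-\tau)\big(0,nE(\tau)\big)\,d\tau\Big).
\]
Duhamel's formula gives
\[
\big(E-E^+,\del_t(E-E^+)\big)(t)=\int_t^\infty S(t-\tau)\big(0,nE(\tau)\big)\,d\tau.
\]
By \eqref{eq:nE-Sobolev}, the norm of the right-hand side is $\lesssim\eps^2\la t\ra^{-1/2+2\delta}$.
\end{proof}

\appendix
\section{Proof of the initial bound \eqref{eq:initial}}\label{sec:data}

We claim that, at $t=0$, all spacetime derivatives satisfy
\begin{equation}\label{eq:data}
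\|\la x\ra^K\del^JE\|\lesssim\eps\quad(|J|\leq K+1),
\qquad
\|\la x\ra^K\del^Jw\|\lesssim\eps\quad(|J|\leq K+2).
\end{equation}
We argue by induction on the number $m$ of time derivatives in $\del^J$. For $m\leq1$ this is \eqref{eq:small}, since $\|\la x\ra^Kf\|_{H^s}\simeq\sum_{j\leq s}\|\la x\ra^K\nabla^jf\|$. For $m\geq2$, differentiate
\[
\del_t^2E=\Delta E-E-\Delta w\,E,\qquad \del_t^2w=\Delta w+|E|^2
\]
at most $K-1$ and $K$ times respectively, with $m-2$ of the derivatives in time. The linear terms on the right are covered by the induction hypothesis. Each quadratic term has a factor $\del^{J'}E$ with $|J'|\leq K-1$, which is $O(\eps)$ in $L^\infty$ by the induction hypothesis and $H^2\subset L^\infty$. Its other factor is again covered by the induction hypothesis. This proves \eqref{eq:data}.

At $t=0$ we have $|u|_j\lesssim\la x\ra^j\sum_{|J|\leq j}|\del^Ju|$ for any smooth $u$. So \eqref{eq:data} gives $\|g_K(0)\|\lesssim\eps$. Since $k+2\leq K$, it also gives $\la r\ra|E|_k\lesssim\eps$ by $H^2\subset L^\infty$.

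\end{document}
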